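# A short proof of the (log d)/d bound for factor of IID percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rahman proved that a factor of IID percolation on the $d$-regular tree whose correlation ratio tends to zero has density at most $(1+o(1))(\log d)/d$. We give a short, self-contained proof. The new ingredient is an elementary lower bound on the probability that two independent exchangeable sets intersect. It shows that $k$ coupled copies of the percolation give the constant $1+1/\sqrt{k}$, through an explicit inequality at fixed $d$.

## 1. Introduction

Give the vertices of the $d$-regular tree $\mathbb T_d$ independent uniform labels $X_w\in[0,1]$. A *factor of IID* (FIID) is a process $(\Phi_v)$ with values in a finite set, obtained from the labels by a measurable map that commutes with the automorphisms of $\mathbb T_d$. It has *finite radius* if $\Phi_v$ depends only on the labels within a fixed distance of $v$. One uniform variable can be split into several independent ones, so we also allow each label to be a tuple of independent uniform variables.

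An *FIID percolation* is a $\{0,1\}$-valued FIID $Y$. Fix an edge $uv$. The *density*, *correlation ratio* and *average degree* of $Y$ are
$$
\alpha=\mathbb P(Y_v=1),\qquad
\rho=\frac{\mathbb P(Y_u=Y_v=1)}{\alpha^2},\qquad
\mathbb E\Big[\sum_{w\sim v}Y_w\,\Big|\,Y_v=1\Big]=d\alpha\rho .
$$
We assume $\alpha>0$ throughout. Logarithms are natural.

**Theorem 1** (Rahman [8, Theorem 1.1]). *Let $Y_d$ be an FIID percolation on $\mathbb T_d$ with density $\alpha_d$ and correlation ratio $\rho_d$. If $\rho_d\to0$, or if the average degree of $Y_d$ is $o(\log d)$, then*
$$
\limsup_{d\to\infty}\frac{\alpha_d}{(\log d)/d}\le 1 .
$$

The constant $1$ is attained by independent sets [7].

### Previous results

For independent sets ($\rho=0$), the bound with constant $2$ follows from Bollobás [2]. Gamarnik and Sudan [6] obtained $1+1/\sqrt2$ using two coupled copies of the process.

Rahman and Virág [9] obtained $1+1/\sqrt3$ using three copies, and noted that they could not solve the resulting optimization problem exactly for $k\ge4$ copies. They reached the constant $1$ indirectly. They wrote the intersection densities of the copies as moments of a "stability" variable, took a weak limit as $d\to\infty$, and analysed three cases as $k\to\infty$.

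Rahman's proof of Theorem 1, the only one I have found for the full statement, uses the same analysis. It also needs a constrained entropy estimate and the edge–vertex entropy inequality (see also [1, 3]), which it proves by counting in random regular graphs.

Two later simplifications are relevant.

- Csóka, Harangi and Virág [4] proved the edge–vertex inequality directly, by revealing the labels in random order. This removes the random graphs from [8] but leaves the rest of the proof in place.
- Wein [10] proved the sharp bound for independent sets found by low-degree algorithms in Erdős–Rényi graphs. He builds an asymmetric sequence of sets inductively along a resampling path, with a separate stopping time for each set. This method remains in use [5]. It is not stated for regular trees or for positive correlation ratio.

### What is new

Put $\Psi(r)=1-r+r\log r$, with $\Psi(0)=1$. We deduce Theorem 1 from the following inequality.

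**Theorem 2.** *Let $Y$ be an FIID percolation on $\mathbb T_d$ with density $\alpha$ and correlation ratio $\rho$. Let $k\ge1$ be an integer and put $r=(1+\sqrt k)\rho/2$. If $\alpha<1/k$ and $r<1$, then*
$$
d\alpha\,\Psi(r)\;\le\;\Big(1+\frac1{\sqrt k}\Big)\log\frac{e\,2^k}{\alpha}. \tag{1}
$$

For independent sets, the cases $k=1,2,3$ give the three constants above, and (1) continues the pattern for every $k$.

The coupling of the $k$ copies is that of [6, 9]. The new step is to tune its single parameter so that the union of the copies has density exactly $\sqrt k\,\alpha$, and then apply Lemma 3, which is a union bound. This replaces the inclusion–exclusion identities, the stability variable, the weak limit and the three cases of [8, §§4.2–4.4]. It also needs no inductive construction as in [10].

In addition, two uses of $\log x\le x-1$ replace the entropy estimates of [8, §3 and §4.1]. The only other ingredient is the known edge–vertex inequality, which we prove in full as Lemma 4.

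Sections 2 and 3 contain the whole proof. They assume only martingale convergence and the basic properties of Shannon entropy $H$ and mutual information $I$.

## 2. Two lemmas

A random subset of $[k]=\{1,\dots,k\}$ is *exchangeable* if its law is invariant under permutations of $[k]$.

**Lemma 3.** *Let $S$ be an exchangeable subset of $[k]$ with $\mathbb P(1\in S)=\alpha$ and $\mathbb P(S\ne\emptyset)=\sqrt k\,\alpha$. If $S'$ is an independent copy of $S$, then*
$$
\mathbb P(S\cap S'\neq\emptyset)\;\ge\;\frac{2k\alpha^2}{1+\sqrt k}.
$$

*Proof.* For $k=1$ both sides equal $\alpha^2$, so let $k\ge2$. When $S$ is nonempty, pick a uniformly random element $\tau\in S$. Pick $\tau'\in S'$ in the same way, independently.

Fix $j\in[k]$. The event $\{S\neq\emptyset,\ j\notin S\}$ has probability $(\sqrt k-1)\alpha$. It is the disjoint union of the $k-1$ events $\{\tau=i,\ j\notin S\}$ with $i\ne j$. By exchangeability these are equally likely, so each has probability $\alpha/(1+\sqrt k)$.

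The sets $S$ and $S'$ are both nonempty with probability $k\alpha^2$. If they are nonempty and disjoint, then for some ordered pair $i\neq j$ the independent events $\{\tau=i,\ j\notin S\}$ and $\{\tau'=j,\ i\notin S'\}$ both occur. Hence
$$
\mathbb P(S\cap S'\ne\emptyset)\;\ge\; k\alpha^2-k(k-1)\frac{\alpha^2}{(1+\sqrt k)^2}
\;=\;\frac{2k\alpha^2}{1+\sqrt k}. \qquad\blacksquare
$$

The element $\tau$ is a symmetric counterpart of "the first set containing a vertex", which underlies the count in [10].

The next lemma is the edge–vertex inequality. Its proof is the random-order argument of [4], with the symmetry of the $d$ branches at a vertex used in place of mass transport.

**Lemma 4.** *Every finite-radius FIID $\Phi$ on $\mathbb T_d$ satisfies $d\,I(\Phi_u;\Phi_v)\le 2H(\Phi_v)$.*

*Proof.* Give the vertices independent uniform arrival times, independent of the labels. Let $\mathcal P_w$ consist of all arrival times and the labels of the vertices that arrive before $w$. For a finite-valued function $F$ of finitely many labels, define the *share* of $w$ by
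$$
c_w(F)=I(F;X_w\mid\mathcal P_w)=H(F\mid \mathcal P_w)-H(F\mid\mathcal P_w,X_w)\ge0 .
$$
The shares sum to $H(F)$. Indeed, once the times are fixed, the labels outside the finite set determining $F$ can be ignored by independence, and the remaining terms telescope in order of arrival. Also, the chain rule gives $c_w((F,G))\ge c_w(F)$ for any two such functions $F,G$.

Deleting the edge $uv$ splits the tree into two sides, $V_u\ni u$ and $V_v\ni v$. The side $V_u$ is one of the $d$ components of $\mathbb T_d-v$. The automorphisms fixing $v$ permute these components transitively, so they all carry the same total share of $H(\Phi_v)$. Thus $V_u$ carries at most $H(\Phi_v)/d$, and $V_v$ carries at least $(1-1/d)H(\Phi_v)$. The same holds with $u$ and $v$ exchanged. Therefore
$$
H(\Phi_u,\Phi_v)=\sum_w c_w\big((\Phi_u,\Phi_v)\big)
\ge\sum_{w\in V_u}c_w(\Phi_u)+\sum_{w\in V_v}c_w(\Phi_v)
\ge 2\Big(1-\frac1d\Big)H(\Phi_v).
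$$
Since $I(\Phi_u;\Phi_v)=2H(\Phi_v)-H(\Phi_u,\Phi_v)$, the lemma follows. $\blacksquare$

## 3. Proofs of the theorems

### Proof of Theorem 2

We may assume that $Y$ has finite radius. Indeed, the finite-radius FIIDs
$$
\mathbf 1\big\{\mathbb E[\,Y_v\mid X_w:\operatorname{dist}(v,w)\le n\,]>1/2\big\}
$$
converge almost surely to $Y_v$ as $n\to\infty$, by martingale convergence. Their densities and correlation ratios therefore converge to $\alpha$ and $\rho$. They satisfy the strict hypotheses for large $n$, and (1) passes to the limit.

**Step 1: couple $k$ copies.** Fix $t\in[0,1]$. Independently at each vertex, create $k$ uniform labels that are mutually independent with probability $t$ and all equal otherwise. Apply the rule defining $Y$ to the $i$-th labels to obtain $Y^i$, which has the same law as $Y$. Put
$$
S_v=\{i\in[k]:Y^i_v=1\}.
$$
Then $(S_v)$ is a finite-radius FIID, the set $S_v$ is exchangeable, and $\mathbb P(1\in S_v)=\alpha$.

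Since $S_v$ depends on finitely many vertices, $\mathbb P(S_v\ne\emptyset)$ is a polynomial in $t$. At $t=0$ it equals $\alpha$. At $t=1$ it equals
$$
1-(1-\alpha)^k\;\ge\; k\alpha-\binom k2\alpha^2\;\ge\;\frac{k+1}2\,\alpha\;\ge\;\sqrt k\,\alpha,
$$
where we used $k\alpha<1$. So we can fix $t$ such that $\mathbb P(S_v\neq\emptyset)=\sqrt k\,\alpha$.

Let $q=2k\alpha^2/(1+\sqrt k)$, and let $S'$ be an independent copy of $S_v$. Lemma 3 and a union bound over the $k$ copies give, respectively,
$$
\mathbb P(S'\cap S_v\ne\emptyset)\ge q,
\qquad
\mathbb P(S_u\cap S_v\neq\emptyset)\le k\rho\alpha^2=rq. \tag{2}
$$

**Step 2: compare entropies.** Let $Z$ have law $\mu$ on a finite set, and let $\nu\ge0$ be weights that are positive on the support of $\mu$. Applying $\log x\le x-1$ to $\nu(Z)/\mu(Z)$ and taking expectations gives Gibbs' inequality
$$
H(Z)\le \mathbb E\log\frac1{\nu(Z)}+\sum_z\nu(z)-1. \tag{3}
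$$

First take $Z=S_v$, with $\nu(\emptyset)=1$ and $\nu(A)=2^{-k}\alpha$ for $A\ne\emptyset$. Then
$$
H(S_v)\le\sqrt k\,\alpha\log\frac{2^k}\alpha+\alpha\le\sqrt k\,\alpha\log\frac{e\,2^k}{\alpha}. \tag{4}
$$

Next take $Z=(S_u,S_v)$. Let $\pi$ be the law of $S_v$ and let $\theta\in(r,1)$. Put $\nu(A,B)=\pi(A)\pi(B)$ if $A\cap B=\emptyset$, and $\nu(A,B)=\theta\,\pi(A)\pi(B)$ otherwise. By (3),
$$
H(S_u,S_v)\le 2H(S_v)+\mathbb P(S_u\cap S_v\ne\emptyset)\log\frac1\theta-(1-\theta)\,\mathbb P(S'\cap S_v\neq\emptyset).
$$
With (2), this gives $I(S_u;S_v)\ge q(1-\theta+r\log\theta)$. Letting $\theta\downarrow r$, we obtain
$$
I(S_u;S_v)\ge q\,\Psi(r). \tag{5}
$$

Substituting (4) and (5) into Lemma 4 yields
$$
d\,\frac{2k\alpha^2}{1+\sqrt k}\,\Psi(r)\le 2\sqrt k\,\alpha\log\frac{e\,2^k}\alpha ,
$$
which rearranges to (1). $\blacksquare$

### Proof of Theorem 1

Suppose that for some $\beta>1$ we have $\alpha_d\ge\beta(\log d)/d$ for infinitely many $d$. Along these $d$, either hypothesis gives $\rho_d\to0$, because the average degree is $d\alpha_d\rho_d\ge\rho_d\log d$.

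Keeping each occupied vertex independently with a fixed positive probability gives an FIID percolation with the same correlation ratio. After such a thinning we may assume that $\alpha_d=\beta(\log d)/d$.

Fix $k$ with $1+1/\sqrt k<\beta$. Theorem 2 applies for large $d$ in our sequence, with $r\to0$, and gives
$$
(1-o(1))\,\beta\log d\le\Big(1+\frac1{\sqrt k}\Big)(\log d+k+1).
$$
This is false for large $d$. $\blacksquare$

## 4. A rate for finite clusters

Because (1) is explicit, it also gives an error term in Rahman's bound for finite clusters [8, Corollary 1.2].

**Corollary 5.** *An FIID percolation on $\mathbb T_d$ whose clusters are almost surely finite has density at most*
$$
\Big(1+O\big((\log d)^{-1/3}\big)\Big)\frac{\log d}{d},
$$
*where the implied constant is absolute.*

*Proof.* In each cluster, orient the edges towards the vertex with the smallest label. Each occupied vertex has at most one outgoing edge, so invariance gives
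$$
\mathbb P(Y_u=Y_v=1)=2\,\mathbb P(v\to u)\le 2\alpha/d .
$$
Write $L=\log d$. We may assume that $d$ is large and that $\alpha\ge L/d$, so $\rho\le2/L$.

Thin the process to density $\alpha'=\min(\alpha,2L/d)$ and take $k=\lceil L^{2/3}\rceil$. Then $\alpha'<1/k$ and $r=O(L^{-2/3})$, so $\Psi(r)=1-O(L^{-2/3}\log L)$. By (1),
$$
d\alpha'\le \frac{(1+L^{-1/3})(L+k+1)}{\Psi(r)}=\big(1+O(L^{-1/3})\big)L .
$$
For large $d$ this is less than $2L$, so $\alpha'=\alpha$. $\blacksquare$
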